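\documentclass[10pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[theo]{\bf Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Infinite-time blow-up at every quantized mass\\ for the Keller--Segel system on planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Solutions of the planar parabolic-elliptic Keller--Segel system which blow up in infinite time are known to form Dirac masses of quantized weight. We show that any number of such masses can occur, with no symmetry assumption. Each critical point of a reduced Hamiltonian on $m$ boundary points, degenerate or not, is the limit of a global solution of mass $4\pi m$, provided the boundary has positive curvature at these points. In particular, on a domain with positively curved boundary infinite-time blow-up takes place at every mass in $4\pi\mathbb N$.
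\end{abstract}

\emph{Keywords}: Keller--Segel system, infinite-time blow-up, mass quantization, boundary bubbles.

\emph{AMS Subject Classification}: 35B44, 35B40, 35K55, 92C17.

\section{Introduction}

\noindent We study the system
\begin{equation}\label{KS}
\left\{\begin{array}{ll}
u_t=\dv(\nabla u-u\nabla v)&\text{in }\Om\times(0,T)\\
-\Delta v+\beta v=u-\frac1{|\Om|}\int_\Om u\,dx,\quad \int_\Om v\,dx=0&\text{in }\Om\times(0,T)\\
\partial_nu=\partial_nv=0&\text{on }\partial\Om\times(0,T)
\end{array}\right.
\end{equation}
with $u(\cdot,0)=u_0>0$, where $\Om\subset\R^2$ is a smooth bounded domain, $n$ is its outer normal and $\beta\ge0$.

\medskip\noindent System \eqref{KS} is the parabolic-elliptic form of the chemotaxis model of Keller and Segel \cite{KeS}, in which cells of density $u$ move toward a chemical $v$ that they produce. The case $\beta=0$ is due to J\"ager and Luckhaus \cite{JL}. For $\beta>0$, adding a constant to $v$ turns the second equation into $-\Delta v+\beta v=u$, the model of Nagai \cite{N1}. In terms of the Green function
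$$-\Delta_xG+\beta G=\delta_{x'}-\frac1{|\Om|}\ \text{ in }\Om,\qquad \partial_nG=0\ \text{ on }\partial\Om,\qquad\int_\Om G(x,x')\,dx=0,$$
the system has the free energy
$$F(u)=\int_\Om u\log u\,dx-\frac12\iint_{\Om\times\Om}G(x,x')u(x)u(x')\,dx\,dx',$$
which satisfies
\begin{equation}\label{diss}
\frac{d}{dt}F(u)=-\D,\qquad \D=\int_\Om u|\nabla(\log u-v)|^2dx.
\end{equation}
The mass $\lambda=\int_\Om u\,dx$ is conserved. For $\lambda<4\pi$ all solutions are global and bounded \cite{Bi,GZ,NSY}. For $\lambda>4\pi$, data concentrated near a boundary point blow up in finite time \cite{N2,SS3}.

\medskip\noindent The remaining possibility is blow-up in infinite time, that is, a global and unbounded solution. Senba and Suzuki \cite{SS2} proved that such a solution develops Dirac masses, called collapses, of weight exactly $8\pi$ in $\Om$ and $4\pi$ on $\partial\Om$. The analysis was continued by Ohtsuka, Senba and Suzuki \cite{OSS}, who related the motion of a collapse to the Robin function. When $v$ satisfies a Dirichlet condition, Suzuki showed that the total mass is itself quantized and that the collapses follow the gradient flow of a point vortex Hamiltonian, see \cite{S2}. These are necessary conditions. They leave open whether a solution with several collapses exists in a given domain, and which of the masses $4\pi m$ really occur.

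\medskip\noindent The known examples live at a critical mass, where the free energy is bounded from below and finite-time blow-up is impossible. In $\R^2$ solutions of mass $8\pi$ with finite second moment concentrate at one point \cite{BCM}, and their dynamics is described in \cite{GM,DDDMW,BC}. For the radial Dirichlet problem see \cite{BKLN,KaS}. For \eqref{KS}, solutions of mass $4\pi$ are global \cite{OSS}, and Choi and Seo \cite{CS} have recently shown that on the disc, with $\beta=0$, they generically concentrate at the boundary. The closest result to ours is due to Horstmann \cite{H1}. On the disc, with $\beta=0$, he proves that even data of mass $8\pi$ and low energy concentrate at two antipodal boundary points, also for the fully parabolic system. Evenness forces the two peaks to carry the same mass, so that the problem is again critical. Without symmetry and above $4\pi$, it is proved in \cite{CS} that for $\beta=0$ generic solutions of mass $\lambda\ge8\pi$ on a domain with positively curved boundary are unbounded, but finite and infinite time are not distinguished there. Several peaks have been constructed for finite-time blow-up in $\R^2$ \cite{BDDM} and for steady states \cite{DW,ABH}. As far as we know, no solution of \eqref{KS} with two or more collapses in infinite time was known outside the symmetric setting.

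\medskip\noindent Our purpose is to construct such solutions. The difficulty is that for $m\ge2$ the mass $4\pi m$ is supercritical. The free energy is unbounded from below, and a peak which gathers more than $4\pi$ is expected to blow up in finite time. Each peak must therefore receive exactly the mass $4\pi$, and only in the limit $t\to\infty$.

\medskip\noindent Let $\mathcal C_m$ be the set of $m$-tuples of distinct points of $\partial\Om$, and define on it
\begin{equation}\label{phim}
\varphi_m(\xi)=\sum_{j=1}^mH(\xi_j)+\sum_{j\ne k}G(\xi_j,\xi_k),\qquad H(\xi_j)=\lim_{x\to\xi_j}\Big[G(x,\xi_j)+\frac1\pi\log|x-\xi_j|\Big].
\end{equation}
For $q\in\mathcal C_m$ set $r_q(x)=\min_j|x-q_j|$ and
\begin{equation}\label{gamma}
V=4\pi\sum_{j=1}^mG(\cdot,q_j),\qquad \gamma=\inf\frac{\int_\Om e^V|\nabla\phi|^2dx}{\int_\Om e^V\phi^2dx},
\end{equation}
where the infimum runs over all non-zero $\phi\in C^\infty(\bOm)$ vanishing near $q_1,\dots,q_m$. We will see that $\gamma>0$. Denoting by $\kappa$ the curvature of $\partial\Om$, positive for a disc, our main result reads as follows.

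\begin{theo}\label{main}
Let $m\ge1$ and let $q\in\mathcal C_m$ be a critical point of $\varphi_m$ with $\kappa(q_j)>0$ for all $j$. Then there is a positive $u_0\in C^\infty(\bOm)$ of mass $4\pi m$ for which the solution of \eqref{KS} is global and
\begin{equation}\label{conv}
u(\cdot,t)\rightharpoonup4\pi\sum_{j=1}^m\delta_{q_j}\qquad\text{as }t\to\infty
\end{equation}
in the sense of measures on $\bOm$. More precisely, for every small $s>0$ there is $C>1$ such that, for all large $t$ and all $j$,
\begin{gather}
\int_\Om u\,r_q^2\,dx\le Ce^{-\gamma t},\qquad \int_\Om u\,r_q^4\,dx\ge C^{-1}e^{-\gamma t},\label{rate1}\\
\Big|\int_{\Om\cap\{|x-q_j|<s\}}u\,dx-4\pi\Big|\le Ce^{-\gamma t},\qquad\sup_{\Om\cap\{|x-q_j|<s\}}u\ge C^{-1}e^{\gamma t}.\label{rate2}
\end{gather}
\end{theo}

\noindent No non-degeneracy or stability of $q$ is assumed, and $\Om$ need not be convex or simply connected. Since $\varphi_m\to+\infty$ when two points collide, $\varphi_m$ has a minimum point among the configurations lying on a given component of $\partial\Om$. Hence we have:

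\begin{cor}\label{cor}
Assume that $\kappa>0$ on the outer component of $\partial\Om$. Then for every $m\ge1$ system \eqref{KS} has a solution of mass $4\pi m$ which blows up in infinite time with exactly $m$ collapses, in the sense \eqref{conv}.
\end{cor}

\noindent Let us describe the mechanism. Away from $q$ the cells drift in the potential $V$ and are absorbed at the points $q_j$ at rate $\gamma$, much as in the point dynamics of Vel\'azquez \cite{V}. If $h_j(x)$ is the probability that a cell starting at $x$ is absorbed at $q_j$, then $\int_\Om uh_j\,dx$ predicts the final mass of the $j$-th peak and is almost conserved. When this prediction is close enough to $4\pi$, the peak is strictly subcritical at every finite time, because part of its mass has not yet arrived. The free energy then prevents blow-up and keeps the peak close to a Liouville bubble. The width of the bubble is not seen by the leading order of the virial identity. It enters at the next order, multiplied by the curvature, and for $\kappa>0$ this term makes the bubble shrink as the missing mass comes in. Finally, the masses and the unstable components of the positions are adjusted by Brouwer's theorem.

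\medskip\noindent Several ingredients come from earlier work. The symmetrized weak formulation and its use in conformal charts are due to Senba and Suzuki \cite{SS1,SS3}. That mass left outside the peaks excludes finite-time blow-up at a critical mass is used in \cite{OSS,H2}. For steady states, the proportionality between missing mass and width of a boundary peak appears in \cite[Theorem 10.2]{H1} and in the work quoted there. The topological selection of unstable modes is in the spirit of \cite{MZ,CMM}, and closeness to a bubble comes from Carlen's stability theorem \cite{Ca}. We do not treat interior collapses, points with $\kappa\le0$, or the fully parabolic system.

\section{Approximation of the solution}

\noindent We use the following standard facts, see \cite{SS1,S1}; the proofs are the same for $\beta=0$. For a positive $u_0\in C^\infty(\bOm)$ with $\partial_nu_0=0$, problem \eqref{KS} has a unique positive classical solution on a maximal interval $[0,T_{\max})$. The time $T_{\max}$ is lower semicontinuous and $u$ is continuous, locally uniformly in time, with respect to $u_0\in C(\bOm)$. If $T_{\max}<\infty$, then $\int_\Om u\log u\,dx$ is unbounded on $[0,T_{\max})$.

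From now on $q$ is as in Theorem \ref{main}, $u$ has mass $4\pi m$ and $\mu=u\,dx$. Positive constants $c,C$ depend only on $\Om,\beta,q$ and on the auxiliary objects fixed below, never on $t$ or on the small parameter $\e$.

\medskip\noindent Near each $q_j$ choose a conformal chart $z=z_1+iz_2$, smooth up to the boundary, onto $\{|z|<4r_0,\ z_2\ge0\}$, with $z(q_j)=0$. The charts have disjoint domains. Write $|dx|=e^{\sigma_j}|dz|$. After composing with a real quadratic polynomial we may assume that
\begin{equation}\label{sigma}
\sigma_j(0)=0,\qquad\nabla_z\sigma_j(0)=(0,-\kappa_j),\qquad\kappa_j=\kappa(q_j).
\end{equation}
Let $B_j(s)=\{|z|<s\}\subset\bOm$, $B_j=B_j(r_0)$ and $N_s=\bOm\setminus\bigcup_jB_j(s)$. Let $\chi_j$ be a smooth cut-off, radial in $z$, equal to $1$ on $B_j$ and supported in $B_j(2r_0)$. Boundary points near $q_j$ are identified with their real coordinate. A vector field $Y$ is identified with its components in the chart, so that $\dv Y=\dv_zY+2Y\cdot\nabla_z\sigma_j$, and $\nabla\phi$ has components $e^{-2\sigma_j}\nabla_z\phi$. The next two lemmas are proved in Appendix A.

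\begin{lem}\label{green}
The function $G$ is symmetric and smooth off the diagonal, with
$$-C\le G\le\frac1\pi\log\frac1{|x-x'|}+C,\qquad|\nabla_xG|\le\frac C{|x-x'|},\qquad|\nabla_x\nabla_{x'}G|\le\frac C{|x-x'|^2}.$$
In $B_j(3r_0)\times B_j(3r_0)$ we have
$$G=-\frac1{2\pi}\log|z-z'|-\frac1{2\pi}\log|z-\bar z'|+R_j(z,z'),$$
where $R_j,\nabla_zR_j\in C^{0,2/3}$ and $\partial_{z_2}R_j=0$ for $z_2=0$. For small real $s$ the function $H(s)=R_j(s,s)+\sigma_j(s)/\pi$ is smooth, and $H'(s)=2\partial_{z_1}R_j(s,s)+\partial_{z_1}\sigma_j(s)/\pi$.
\end{lem}

\noindent For a Lipschitz vector field $Y$ on $\bOm$, tangent to $\partial\Om$, set
$$Q(Y)=\int(\dv Y+Y\cdot\nabla v)\,d\mu=-\int Y\cdot\nabla(\log u-v)\,d\mu.$$
By the symmetry of $G$,
$$Q(Y)=\int\dv Y\,d\mu+\frac12\iint K_Y\,d\mu\,d\mu,\qquad K_Y(x,x')=Y(x)\cdot\nabla_xG+Y(x')\cdot\nabla_{x'}G.$$
If $\phi\in C^2(\bOm)$ and $\partial_n\phi=0$, then $\frac d{dt}\int\phi\,d\mu=Q(\nabla\phi)$.

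\begin{lem}\label{Qlem}
Let $Y$ be as above and let $r_Z$ be the distance from a finite set $Z\subset\bOm$.
\begin{itemize}
\item[(i)] $|K_Y|+|Q(Y)|\le C\|Y\|_{W^{1,\infty}}$.
\item[(ii)] Let $g$ be a polynomial of degree at most $2$ with non-negative coefficients. If $|Y|\le r_Z\,g(r_Z)$ and $|\nabla Y|\le g(r_Z)$, then
$$|K_Y(x,x')|\le Cg(\max\{r_Z(x),r_Z(x')\}),\qquad|Q(Y)|\le C\int g(r_Z)\,d\mu.$$
\item[(iii)] If $Y=0$ on $Z$, then $|Q(Y)|\le C\|Y\|_{W^{1,\infty}}\D^{1/3}\big(\int r_Z\,d\mu\big)^{2/3}$.
\end{itemize}
\end{lem}

\noindent The region away from the peaks is governed by the operator $\LL=\Delta+\nabla V\cdot\nabla$. In Appendix B we establish:

\begin{prop}\label{outer}
The number $\gamma$ in \eqref{gamma} is positive. There are $\psi,h_1,\dots,h_m\in C^2(\bOm)$, with zero normal derivative on $\partial\Om$, and $c_0>0$ such that
$$\LL\psi=-\gamma\psi,\qquad\LL h_j=0,\qquad h_j(q_k)=\delta_{jk},\qquad\sum_jh_j=1,\qquad\int_\Om\psi\,dx=1,$$
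$$cr_q^4\le\psi\le Cr_q^4,\qquad h_j\ge8c_0\psi.$$
Moreover, $|\nabla\phi|\le Cr_q^3$ and $|\nabla^2\phi|\le Cr_q^2$ for $\phi\in\{\psi,h_1,\dots,h_m\}$.
\end{prop}

\noindent We follow a solution through the quantities
$$S=\int\psi\,d\mu,\qquad M_j=\int h_j\,d\mu-4\pi,\qquad\xi_j=\frac{\int\chi_jz_1\,d\mu}{\int\chi_j\,d\mu},$$
$$\Phi=\sum_j\int\chi_j\big(|z-\xi_j|^2+|z-\xi_j|^3\big)d\mu,\qquad P=\int r_\xi\,d\mu,$$
where $r_\xi$ is the distance from the boundary points $\xi_1,\dots,\xi_m$. Note that $\sum_jM_j=0$ and that $\xi=0$ corresponds to $q$. Let $A=2\pi\nabla^2\varphi_m(q)$, computed in the charts, and fix
$$\theta\in\Big(\frac12,\frac23\Big)\quad\text{such that $-\theta\gamma$ is not an eigenvalue of }A.$$
Let $\R^m=E_+\oplus E_-$, where $E_+$ and $E_-$ are spanned by the eigenvectors of the symmetric matrix $A$ with eigenvalues above and below $-\theta\gamma$, respectively. Write $\xi=\xi_++\xi_-$ accordingly.

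Given $\e>0$ small, set $\om=\om(t)=\e e^{-\gamma t}$. We look for a solution which satisfies at all times
\begin{equation}\label{T}
\frac\om2\le S\le2\om,\qquad|M|\le c_0\om,\qquad|\xi|\le\om^\theta,\qquad\Phi\le\om^{5/6}.
\end{equation}
Since $\psi$ is comparable to $r_q^4$ and $|h_j-\delta_{jk}|\le C\psi$ near $q_k$, condition \eqref{T} implies
\begin{equation}\label{T1}
\mu(N_s)\le C_s\om,\qquad\lambda_j:=\mu(B_j)=4\pi+O(\om),\qquad\int(r_q^2+r_\xi^2)\,d\mu\le C(\Phi+\om)\le C\om^{5/6}
\end{equation}
for each fixed $s>0$. In particular $P\le C\om^{5/12}$. We denote by $\nu_j$ the probability density on $\R^2$, in the variable $y=z-\xi_j$, obtained from $\mu|_{B_j}$ by even reflection in $y_2$ and division by $2\lambda_j$. By the definition of $\xi_j$,
\begin{equation}\label{center}
\int y_1\,d\nu_j=O(\om).
\end{equation}

\medskip\noindent The initial data are built from the Liouville bubbles
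$$U_{\delta,\ell}(z)=\frac{8\delta^2}{(\delta^2+|z-\ell|^2)^2},\qquad\int_{\R^2}U_{\delta,\ell}=8\pi.$$
Consider the space $E=\{\alpha\in\R^m:\sum_j\alpha_j=0\}\times E_+$, with norm $|(\alpha,\varsigma)|=\max\{|\alpha|,|\varsigma|\}$. For $\zeta=(\alpha,\varsigma)$ in its closed unit ball $\mathcal B$ we set
\begin{equation}\label{ansatz}
u_0^\zeta=\e+\sum_{j=1}^mb_j\,\chi_jU_{\e,s_j}(z),\qquad s=\e^\theta\varsigma.
\end{equation}

\begin{lem}\label{data}
For $\e$ small there are $b_j=1+O(\e)$, continuous in $\zeta$, such that $u_0^\zeta$ is smooth and positive, has zero normal derivative and mass $4\pi m$, and satisfies
$$M=c_0\e\alpha,\qquad\xi=\e^\theta\varsigma+O(\e),\qquad S=\e+O(\e^2),\qquad\Phi\le C\e.$$
\end{lem}

\begin{proof}[\bf Proof:]
By \eqref{sigma} we have $e^{2\sigma_j}=1+O(z_2+|z|^2)$, while $|s|^2\le\e$. Hence $U_j=\chi_jU_{\e,s_j}$ satisfies
$$\int_\Om U_j\,dx=4\pi+O(\e),\qquad\int_\Om U_j|z-s_j|\,dx=O(\e),\qquad\int_\Om U_jr_q^4\,dx=O(\e^2).$$
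Thus $\int_\Om h_iU_j\,dx=4\pi\delta_{ij}+O(\e)$, and the linear system $M=c_0\e\alpha$ has a unique solution $b_j=1+O(\e)$. Summing its equations gives the mass $4\pi m$. The estimates on $\xi,S,\Phi$ follow from the same three integrals. The Neumann condition holds because $U_j$ is even in $z_2$.
\end{proof}

\section{The free energy}

\noindent In this section we show that \eqref{T} keeps each peak subcritical and close to a bubble. For a probability density $\nu$ on $\R^2$ with $\int\log(e+|y|^2)\,d\nu<\infty$, let
$$\mathcal E(\nu)=\int\nu\log\nu\,dy+2\iint\log|y-y'|\,d\nu\,d\nu+1+\log\pi.$$
The logarithmic Hardy--Littlewood--Sobolev inequality \cite{Be,CL} states that $\mathcal E\ge0$, with equality exactly for the densities $U_{\delta,\ell}/8\pi$. Carlen \cite{Ca} proved the stronger bound
\begin{equation}\label{carlen}
\mathcal E(\nu)\ge\frac18\inf_{\delta>0,\ \ell\in\R^2}\Big\|\nu-\frac{U_{\delta,\ell}}{8\pi}\Big\|_{L^1}^2.
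\end{equation}
The relevant energy level is
$$F_*=4\pi m(\log8-1)-8\pi^2\varphi_m(q).$$

\begin{prop}\label{energy}
Let $\eta\in(0,1)$ and let $\e$ be small, depending on $\eta$. If \eqref{T} holds and $F(u)\le F_*+\eta$, then
$$F(u)\ge F_*-\eta,\qquad\int_\Om u\log u\,dx\le\frac C\om,$$
and for each $j$ there are $\delta>0$ and $\ell\in\R$ with $\|\nu_j-U_{\delta,\ell}/8\pi\|_{L^1}\le C\sqrt\eta$. Here $C$ does not depend on $\eta$.
\end{prop}

\begin{proof}[\bf Proof:]
Below, $o(1)$ tends to zero with $\e$, uniformly in $t$. Set $\rho=\om^{1/3}$. By \eqref{T1} we have $\mu(N_\rho)\le C\om^{1/6}$. For $s\in[\rho,2\rho]$, Proposition \ref{outer} gives
$$4\pi+M_j\ge(1-Cs^4)\mu(B_j(s))+8c_0\int_{\Om\setminus B_j(s)}\psi\,d\mu\ge\mu(B_j(s))+8c_0S-C\om^{4/3}.$$
Together with \eqref{T} and \eqref{T1}, this yields the key bound
\begin{equation}\label{sub}
4\pi-C\om^{1/6}\le\mu(B_j(s))\le4\pi-c_0\om.
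\end{equation}

We now choose $s$. Given $x,x'$, the set of $s\in[\rho,2\rho]$ for which $x\notin N_s$ and $x'\in N_s$ has measure at most $\min\{\rho,C|x-x'|\}$, and it is empty unless $x'\in N_\rho$. Since
$$\min\{1,C|x-x'|/\rho\}\,|G(x,x')|\le C|\log\rho|,$$
averaging in $s$ provides a radius $s\in[\rho,2\rho]$ with
\begin{equation}\label{cross}
\iint_{(\Om\setminus N_s)\times N_s}|G|\,d\mu\,d\mu\le C|\log\rho|\,\mu(N_\rho)=o(1).
\end{equation}

Let $a=\mu(N_s)=o(1)$ and $\Sigma=\int_{N_s}u\log u\,dx$. By Jensen's inequality $\Sigma\ge-o(1)$. The upper bound on $G$, and $\mathcal E\ge0$ for the density $a^{-1}u\,1_{N_s}$, give
\begin{equation}\label{out}
\Sigma-\frac12\iint_{N_s\times N_s}G\,d\mu\,d\mu\ge\Big(1-\frac a{4\pi}\Big)\Sigma-o(1)\ge\frac\Sigma2-o(1).
\end{equation}

Write $\mu(B_j(s))=4\pi\tau_j$, and define $\tilde\nu_j$ as $\nu_j$ with $B_j(s)$ in place of $B_j$. On $B_j(s)$ we have $\sigma_j=o(1)$ and $R_j=H(q_j)+o(1)$. Hence the entropy and self-interaction of $\mu|_{B_j(s)}$ add up to
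\begin{align*}
&4\pi\tau_j\Big[\int\tilde\nu_j\log\tilde\nu_j\,dy+\log(8\pi\tau_j)+2\tau_j\iint\log|y-y'|\,d\tilde\nu_j\,d\tilde\nu_j\Big]-8\pi^2H(q_j)+o(1)\\
&\qquad=4\pi\tau_j\Big[\tau_j\mathcal E(\tilde\nu_j)+(1-\tau_j)\int\tilde\nu_j\log\tilde\nu_j\,dy\Big]+4\pi(\log8-1)-8\pi^2H(q_j)+o(1).
\end{align*}
On $B_j(s)\times B_k(s)$ with $j\ne k$ we have $G=G(q_j,q_k)+o(1)$. Combining this with \eqref{cross} and \eqref{out}, we arrive at
\begin{equation}\label{lower}
F(u)\ge F_*+\sum_j4\pi\tau_j\Big[\tau_j\mathcal E(\tilde\nu_j)+(1-\tau_j)\int\tilde\nu_j\log\tilde\nu_j\,dy\Big]+\frac\Sigma2-o(1).
\end{equation}
The entropy of $\tilde\nu_j$ is non-negative, because its support has area less than $1$. Also $1-\tau_j\ge c\om$ by \eqref{sub}. Therefore \eqref{lower} gives the first two assertions, as well as $\mathcal E(\tilde\nu_j)\le\eta$.

By \eqref{carlen} and $\|\nu_j-\tilde\nu_j\|_{L^1}=o(1)$, the density $\nu_j$ is within $3\sqrt\eta$ of some $U_{\delta,\ell}/8\pi$ with $\ell\in\mathbb C$. Being even in $y_2$, it is equally close to $U_{\delta,\bar\ell}/8\pi$. The $L^1$ distance between two translates of a radially decreasing function increases with the distance between their centers. So we can replace $\ell$ by its real part, at the cost of a factor $3$.
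\end{proof}

\begin{lem}\label{energydata}
As $\e\to0$ we have $F(u_0^\zeta)\to F_*$, uniformly in $\zeta\in\mathcal B$.
\end{lem}

\begin{proof}[\bf Proof:]
Let $\tilde u=\sum_j1_{B_j}e^{-2\sigma_j}U_{\e,s_j}$. Then $\|u_0^\zeta-\tilde u\|_{L^1}=O(\e)$. Both functions are bounded by $C\e^{-2}$, so their potentials are $O(|\log\e|)$. It follows that $F(u_0^\zeta)-F(\tilde u)=O(\e|\log\e|)$.

In the $j$-th chart $\tilde u\,dx=U_{\e,s_j}dz$. Extending the bubble to the whole half-plane changes its entropy and its logarithmic self-interaction by $O(\e^2|\log\e|)$. The computation leading to \eqref{lower}, with $\tau_j=1$ and $\mathcal E=0$, shows that these two terms add up to $4\pi(\log8-1)$. The remaining terms involve the continuous functions $\sigma_j$, $R_j$ and $G|_{B_j\times B_k}$, $j\ne k$. They converge to $-8\pi^2\varphi_m(q)$, since $\tilde u\rightharpoonup4\pi\sum_j\delta_{q_j}$.
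\end{proof}

\section{The reduced dynamics}

\noindent We now derive differential inequalities for $S$, $M$, $\xi$ and $\Phi$. Throughout this section \eqref{T} is assumed and $\e$ is small.

\begin{lem}\label{masses}
We have $|S'+\gamma S|+|M'|\le C(P^2+\om^{2\theta})$.
\end{lem}

\begin{proof}[\bf Proof:]
Let $\phi\in\{\psi,h_1,\dots,h_m\}$. Then
$$\frac d{dt}\int\phi\,d\mu=\int\LL\phi\,d\mu+\int\nabla\phi\cdot\nabla(v-V)\,d\mu,$$
and we have to estimate the last term. Let $\hat x$ be a point of $\{q_1,\dots,q_m\}$ nearest to $x$, and let $n_k=\mu(\{\hat x=q_k\})=4\pi+O(\om)$. The last term equals
$$\iint J(x,x')\,d\mu\,d\mu+\sum_k(n_k-4\pi)\int\nabla\phi\cdot\nabla G(\cdot,q_k)\,d\mu,$$
where $J(x,x')=\nabla\phi(x)\cdot\nabla_x[G(x,x')-G(x,\hat x')]$. The sum is $O(\om\int r_q\,d\mu)$. We claim that
\begin{equation}\label{J}
|J(x,x')+J(x',x)|\le Cr_q(x)r_q(x').
\end{equation}
Write $r=r_q(x)$ and $r'=r_q(x')$, and assume $r'\le r$. Suppose first that $r'\le cr$ with $c$ small. Then $x'$ is joined to $\hat x'$ by a path in $\bOm$ of length at most $Cr'$ which stays at distance at least $r/2$ from $x$. By Lemma \ref{green},
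$$|J(x,x')|\le Cr^3\,\frac{r'}{r^2},\qquad|J(x',x)|\le C\,\frac{r'^3}{r'}.$$
Suppose next that $r'>cr$. The left-hand side of \eqref{J} is at most $|K_{\nabla\phi}(x,x')|+Cr^2$, which is $O(r^2)$ by Lemma \ref{Qlem}(ii). This proves \eqref{J}. We conclude by $\int r_q\,d\mu\le P+C\om^\theta$.
\end{proof}

\noindent For the other two equations we need a localized form of $Q$. Let $Y$ be a tangent field supported in $B_j(2r_0)$ with $\|Y\|_{W^{1,\infty}}\le C$. Regard it as a function of $y=z-\xi_j$, extended by $Y(\bar y)=\overline{Y(y)}$. By Lemma \ref{Qlem}(i) and \eqref{T1}, the set $N_{r_0}$ contributes $O(\om)$ to $Q(Y)$. Lemma \ref{green} then gives
\begin{equation}\label{loc}
Q(Y)=\int_{B_j}\big[\dv_zY+Y\cdot\nabla_z(2\sigma_j+W_j)\big]d\mu-\frac{\lambda_j^2}{2\pi}\iint\frac{(Y(y)-Y(y'))\cdot(y-y')}{|y-y'|^2}\,d\nu_j\,d\nu_j+O(\om),
\end{equation}
where
$$W_j(z)=\int_{B_j}R_j(z,z')\,d\mu(z')+\sum_{k\ne j}\int_{B_k}G(z,x')\,d\mu(x').$$
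The function $W_j$ is bounded in $C^{1,2/3}(B_j)$, and $\partial_{z_2}W_j=0$ for $z_2=0$.

\begin{lem}\label{positions}
We have $|\xi'|\le C$ and $|\xi'-A\xi|\le C\big[\om+(1+\D^{1/3})P^{2/3}\big]$.
\end{lem}

\begin{proof}[\bf Proof:]
Differentiating $\int\chi_j(z_1-\xi_j)\,d\mu=0$, we get
$$\xi_j'\int\chi_j\,d\mu=Q\big(\nabla[\chi_j(z_1-\xi_j)]\big).$$
The bound $|\xi'|\le C$ follows from Lemma \ref{Qlem}(i). Let $Y=\chi_j\,(1,0)$. The tangent field $\nabla[\chi_j(z_1-\xi_j)]-e^{-2\sigma_j(\xi_j)}Y$ vanishes at $\xi_1,\dots,\xi_m$, so it contributes $O(\D^{1/3}P^{2/3})$ by Lemma \ref{Qlem}(iii). For $Y$ the double integral in \eqref{loc} vanishes. By Lemma \ref{green},
\begin{align*}
Q(Y)&=8\pi\partial_{z_1}\sigma_j(\xi_j)+16\pi^2\Big[\partial_{z_1}R_j(\xi_j,\xi_j)+\sum_{k\ne j}\partial_{z_1}G(\xi_j,\xi_k)\Big]+O\Big(\om+\int r_\xi^{2/3}d\mu\Big)\\
&=8\pi^2\partial_{\xi_j}\varphi_m(\xi)+O(\om+P^{2/3}).
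\end{align*}
Since $\nabla\varphi_m(q)=0$, we have $2\pi e^{-2\sigma_j(\xi_j)}\partial_{\xi_j}\varphi_m(\xi)=(A\xi)_j+O(|\xi|^2)$. Finally, $|\xi|^2\le\om$ and $\int\chi_j\,d\mu=4\pi+O(\om)$.
\end{proof}

\noindent The curvature enters through the following kernel. Given $\kappa>0$, let
\begin{equation}\label{k}
p(y)=4\kappa|y_2|+3|y|,\qquad k(y,y')=\big(p(y)-p(y')\big)\frac{|y|^2-|y'|^2}{|y-y'|^2}-\frac32\big(|y|+|y'|\big).
\end{equation}

\begin{lem}\label{kernel}
There are $\eta_0,c,C>0$, depending on $\kappa$, with the following property. If $\nu$ is a probability density with finite first moment and $\|\nu-U_{\delta,\ell}/8\pi\|_{L^1}\le\eta_0$ for some $\delta>0$ and $\ell\in\R$, then
$$\iint k\,d\nu\,d\nu\ge c\int|y|\,d\nu-C\Big|\int y_1\,d\nu\Big|.$$
\end{lem}

\begin{proof}[\bf Proof:]
The kernel is symmetric and homogeneous of degree one, so we may take $\delta=1$. Since $p$ is Lipschitz, and since $k$ is continuous near the points $(y,0)$, $|y|=1$, where $k\ge\frac32$, we have
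\begin{equation}\label{kb}
|k(y,y')|\le C(|y|+|y'|),\qquad k(y,y')\ge|y|-C|y'|.
\end{equation}
Let $U=U_{1,\ell}$ and $\nu_*=U/8\pi$. We first show that
\begin{equation}\label{kstar}
\iint k\,d\nu_*\,d\nu_*=4\kappa.
\end{equation}
Write $k=4\kappa k_1+k_2$, with $k_1=(|y_2|-|y_2'|)\frac{|y|^2-|y'|^2}{|y-y'|^2}$. We will use the identity
\begin{equation}\label{id}
\frac{(f(y)y-f(y')y')\cdot(y-y')}{|y-y'|^2}=\frac{f(y)+f(y')}2+\frac{f(y)-f(y')}2\,\frac{|y|^2-|y'|^2}{|y-y'|^2},
\end{equation}
valid for any scalar function $f$. An integration by parts gives $\int(\Delta|y|^3+\nabla|y|^3\cdot\nabla\log U)\,U\,dy=0$. Insert $\nabla\log U=-\frac1{2\pi}\frac y{|y|^2}*U$, symmetrize, and apply \eqref{id} with $f=3|y|$. The result is $\iint k_2\,d\nu_*\,d\nu_*=0$.

Translating both variables by $\ell$ adds to $k_1$ the term $2\ell(|y_2|-|y_2'|)(y_1-y_1')|y-y'|^{-2}$, which is odd in $(y_1,y_1')$. So for $k_1$ we may take $\ell=0$. The mean of $\frac{|y|^2-|y'|^2}{|y-y'|^2}$ over a circle $|y'|=\text{const}$ is the sign of $|y|-|y'|$. Hence
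$$\iint k_1\,d\nu_*\,d\nu_*=2\int|y_2|\,\frac{|y|^2-1}{|y|^2+1}\,d\nu_*=\frac8\pi\int_0^\infty\frac{r^2(r^2-1)}{(1+r^2)^3}\,dr=1,$$
and \eqref{kstar} follows.

Now let $\nu_0=\min\{\nu,\nu_*\}$, $\nu_+=\nu-\nu_0$ and $\nu_-=\nu_*-\nu_0$. The last two have mass at most $\eta_0$. Put
$$N=\int|y|\,d\nu_+,\qquad\bar y=\int y_1\,d\nu,\qquad \vartheta=\eta_0|\ell|+\sqrt{\eta_0}.$$
We have $\int|y|\,d\nu_*\le|\ell|+C$. Since $\nu_-\le\nu_*$, splitting at $|y-\ell|=\eta_0^{-1/2}$ gives $\int|y|\,d\nu_-\le C\vartheta$. By \eqref{kb} and \eqref{kstar},
$$\iint k\,d\nu_0\,d\nu_0\ge4\kappa-C\vartheta,\qquad\iint k\,d\nu_+\,d\nu_0\ge(1-\eta_0)N-C\vartheta,\qquad\iint k\,d\nu_+\,d\nu_+\ge-C\eta_0N.$$
For $\eta_0$ small we deduce that $\iint k\,d\nu\,d\nu\ge4\kappa+N-C\vartheta$. From $\bar y=\ell+\int y_1\,d\nu_+-\int y_1\,d\nu_-$ we get $|\ell|\le|\bar y|+N+C\vartheta$, and so $|\ell|\le2(|\bar y|+N+1)$. Taking $\eta_0$ smaller, we obtain
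$$\iint k\,d\nu\,d\nu\ge2\kappa+\frac N2-|\bar y|,\qquad\int|y|\,d\nu\le C(1+N+|\bar y|),$$
which proves the lemma.
\end{proof}

\noindent We fix $\eta\in(0,1)$ once and for all, so small that the bound $C\sqrt\eta$ of Proposition \ref{energy} is below the constants $\eta_0$ corresponding to $\kappa_1,\dots,\kappa_m$.

\begin{prop}\label{virial}
If in addition $F(u)\le F_*+\eta$, then $\Phi'+2\gamma\Phi+cP\le C\om$.
\end{prop}

\begin{proof}[\bf Proof:]
Fix $j$. Let $y=z-\xi_j$, $\phi=\chi_j(|y|^2+|y|^3)$ and $\Phi_j=\int\phi\,d\mu$. Throughout the proof, $\mathcal R$ denotes any quantity with
$$|\mathcal R|\le C\Big(\om+|\xi|P+\int r_\xi^{5/3}d\mu\Big).$$
Since $\int\chi_jy_1\,d\mu=0$ and $|\xi'|\le C$,
$$\Phi_j'=Q(\nabla\phi)-\xi_j'\int\chi_j(2y_1+3|y|y_1)\,d\mu=Q(\nabla\phi)+\mathcal R.$$
Let $a=e^{-2\sigma_j(\xi_j)}$, let $p$ and $k$ be given by \eqref{k} with $\kappa=\kappa_j$, and set $Y=\chi_j\,(2a+p(y))\,y$. On $B_j$,
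$$\nabla\phi-Y=\big[2(e^{-2\sigma_j}-a-2\kappa_jy_2)+3(e^{-2\sigma_j}-1)|y|\big]y.$$
By \eqref{sigma}, Lemma \ref{Qlem}(ii) applies to this field with $Z=\{\xi_1,\dots,\xi_m\}$ and $g(r)=C(r^2+|\xi|r)$. Thus $\Phi_j'=Q(Y)+\mathcal R$.

We compute $Q(Y)$ from \eqref{loc}. On $B_j$ we have
$$\dv_zY+2Y\cdot\nabla_z\sigma_j=4a+3p-4\kappa_jy_2+O(|y|^2+|\xi||y|)=4a+2p+3|y|+O(|y|^2+|\xi||y|),$$
$$Y\cdot\nabla_zW_j=2a\,y_1\,\partial_{z_1}W_j(\xi_j)+O(|y|^{5/3}).$$
By \eqref{center}, the second expression contributes only to $\mathcal R$. Using \eqref{id}, we find
\begin{align*}
Q(Y)={}&\lambda_j\int(4a+2p+3|y|)\,d\nu_j\\
&-\frac{\lambda_j^2}{2\pi}\Big[2a+\int p\,d\nu_j+\frac12\iint(p(y)-p(y'))\frac{|y|^2-|y'|^2}{|y-y'|^2}\,d\nu_j\,d\nu_j\Big]+\mathcal R.
\end{align*}
Since $\lambda_j=4\pi+O(\om)$, this reads
$$\Phi_j'=-4\pi\iint k\,d\nu_j\,d\nu_j+\mathcal R.$$
We apply Proposition \ref{energy}, Lemma \ref{kernel} and \eqref{center}, and sum over $j$. As $\Phi\le C\int r_\xi^{5/3}d\mu$, we get
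$$\Phi'+2\gamma\Phi\le-cP+C\Big(\om+|\xi|P+\int r_\xi^{5/3}d\mu\Big).$$
For fixed $s>0$ and $\e$ small, \eqref{T1} gives $\int r_\xi^{5/3}d\mu\le s^{2/3}P+C_s\om$. Choosing first $s$ and then $\e$ small completes the proof.
\end{proof}

\section{Topological reduction and proof of the main result}

\noindent Let $u^\zeta$ be the solution with initial datum \eqref{ansatz}. By Lemma \ref{energydata} and \eqref{diss}, for $\e$ small $F(u^\zeta(t))\le F_*+\eta$ as long as the solution exists. The unstable quantities are collected in
$$\Theta(t,\zeta)=\Big(\frac{M(t)}{c_0\om(t)},\frac{\xi_+(t)}{\om(t)^\theta}\Big)\in E,\qquad\Theta(0,\zeta)=\zeta+O(\e^{1-\theta}).$$
The next result says that all the other conditions in \eqref{T} propagate, and that $\Theta$ cannot return to the origin.

\begin{prop}\label{boot}
Let $\e$ be small and assume that $u^\zeta$ satisfies \eqref{T} on $[0,T]$. Then on $[0,T]$
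\begin{equation}\label{impr}
\Phi\le C\om,\qquad\Big|\frac S\om-1\Big|\le C\e^{2\theta-1},\qquad|\xi_-|\le C\e^{2/3-\theta}\om^\theta.
\end{equation}
Moreover, if $|\Theta(t_1,\zeta)|\ge\frac14$ for some $t_1\in[0,T]$, then $\Theta(T,\zeta)\ne0$.
\end{prop}

\begin{proof}[\bf Proof:]
For $t\in[0,T]$ let $I_t=[t,t+1]\cap[0,T]$. Propositions \ref{energy} and \ref{virial}, with \eqref{diss} and $\Phi(0)\le C\e$, give
\begin{equation}\label{int}
\int_0^T\D\,dt\le2,\qquad\Phi(t)\le C\om(t),\qquad\int_{I_t}P\le C\om(t).
\end{equation}
Recall that $P\le C\om^{5/12}$ and $2\theta<\frac{17}{12}$. By Lemmas \ref{masses} and \ref{positions} and H\"older's inequality,
\begin{equation}\label{err}
\int_{I_t}\big(|S'+\gamma S|+|M'|\big)\le C\om(t)^{2\theta},\qquad\int_{I_t}|\xi'-A\xi|\le C\om(t)^{2/3}.
\end{equation}
Since $2\theta>1$, summing over unit intervals yields
$$|e^{\gamma t}S(t)-S(0)|\le C\sum_{i\ge0}e^{\gamma i}\om(i)^{2\theta}\le C\e^{2\theta}.$$
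This is the second bound in \eqref{impr}.

By the choice of $\theta$ there are $\gamma_+<\theta\gamma<\gamma_-$ such that, for $t\ge0$, the norm of $e^{-tA}$ on $E_+$ is at most $e^{\gamma_+t}$ and the norm of $e^{tA}$ on $E_-$ is at most $e^{-\gamma_-t}$. As $\xi_-(0)=O(\e)$, Duhamel's formula and \eqref{err} give
$$|\xi_-(t)|\le C\e e^{-\gamma_-t}+C\sum_{0\le i\le t}e^{-\gamma_-(t-i)}\om(i)^{2/3}\le C\e^{2/3-\theta}\om(t)^\theta.$$
In the same way,
$$|M(T)-M(t_1)|\le C\om(t_1)^{2\theta},\qquad\big|e^{-(T-t_1)A}\xi_+(T)-\xi_+(t_1)\big|\le C\om(t_1)^{2/3}.$$
If $\Theta(T,\zeta)=0$, these two bounds give $|\Theta(t_1,\zeta)|\le C(\e^{2\theta-1}+\e^{2/3-\theta})<\frac14$.
\end{proof}

\begin{proof}[\bf Proof (of Theorem \ref{main}):]
Fix $\e$ small. For $\zeta\in\mathcal B$ and $0\le t<T_{\max}(\zeta)$ define
$$g(t,\zeta)=\max_{0\le t'\le t}|\Theta(t',\zeta)|+\frac t{4(1+t)}.$$
This function is continuous in $(t,\zeta)$ and strictly increasing in $t$.

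We claim that \eqref{T} holds on every interval $[0,T]$ with $g(T,\zeta)\le\frac12$. Indeed, on such an interval $|M|\le\frac12c_0\om$ and $|\xi_+|\le\frac12\om^\theta$. All the inequalities in \eqref{T} are then strict at $t=0$ by Lemma \ref{data}, and by \eqref{impr} they remain strict as long as they hold. The claim follows by continuity.

Suppose that $g(t,\zeta)<\frac12$ on $[0,T_{\max})$ for some $\zeta$. Then $\int_\Om u\log u\,dx\le C\e^{-1}e^{\gamma t}$ by Proposition \ref{energy}. Hence $T_{\max}=\infty$, and \eqref{T} holds for all $t\ge0$.

To find such a $\zeta$ we argue by contradiction. Assume that for every $\zeta\in\mathcal B$ there is a first time $T(\zeta)\in[0,T_{\max}(\zeta))$ with $g\ge\frac12$. Since $g$ is continuous and strictly increasing in $t$, and $T_{\max}$ is lower semicontinuous, $T(\zeta)$ is continuous. So
$$\Psi(\zeta)=\Theta(T(\zeta),\zeta)$$
is a continuous map from $\mathcal B$ to $E$. It has no zeros. If $T(\zeta)=0$, then $|\Psi(\zeta)|\ge\frac12$. If $T(\zeta)>0$, then $g(T(\zeta),\zeta)=\frac12$, so $|\Theta|>\frac14$ at some time in $[0,T(\zeta)]$, and Proposition \ref{boot} applies. On the other hand, for $\zeta\in\partial\mathcal B$ we have $T(\zeta)=0$ and $|\Psi(\zeta)-\zeta|<\frac12$. This contradicts Brouwer's theorem. (If $E=\{0\}$, then $\Theta\equiv0$ and there is nothing to choose.)

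We have found a global solution which satisfies \eqref{T} and \eqref{impr} for all $t\ge0$. The bounds \eqref{rate1} follow from \eqref{T1}, $\Phi\le C\om$ and $S\ge\om/2$. The first bound in \eqref{rate2}, and with it \eqref{conv}, follows from \eqref{T1}. Finally, by \eqref{rate1} and Chebyshev's inequality, for large $t$ a mass of at least $2\pi$ lies within distance $Ce^{-\gamma t/2}$ of each $q_j$. This gives the second bound in \eqref{rate2}.
\end{proof}

\begin{obs}
i) A mass of at least $2\pi$ also lies within distance $CP$ of each $\xi_j$, so that $\|u\|_{L^\infty}\ge cP^{-2}$. By \eqref{int} and Jensen's inequality, the solution satisfies $\int_t^{t+1}\|u\|_{L^\infty}\ge ce^{2\gamma t}$, with $c$ depending on $\e$.

ii) The constant $\e$ in \eqref{ansatz} can be replaced by $\e f$, for any fixed smooth $f>0$ with $\partial_nf=0$ and $\int_\Om f\psi\,dx=1$. The proof is unchanged. Thus the shape of the datum away from the peaks is arbitrary, and only $m-1+\dim E_+$ parameters have to be tuned.
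\end{obs}

\section{Appendix A}

\begin{proof}[\bf Proof (of Lemma \ref{green}):]
Symmetry and smoothness off the diagonal are classical. Let $\Gamma(z,z')$ be the sum of the two logarithmic terms, with $z'\in B_j(3r_0)$. Let $\tilde\chi$ be a radial cut-off, equal to $1$ on $B_j(\frac72r_0)$ and supported in $B_j(4r_0)$. The function $\tilde R=G-\tilde\chi\Gamma$ satisfies the Neumann condition and
$$(-\Delta_x+\beta)\tilde R=-\beta\tilde\chi\Gamma+f,\qquad\int_\Om\tilde R\,dx=-\int_\Om\tilde\chi\Gamma\,dx,$$
with $f$ smooth in both variables. The map $z'\mapsto\tilde\chi\Gamma(\cdot,z')$ is bounded in every $L^p$, $p<\infty$, and is $\frac23$-H\"older continuous with values in $L^3$. By the $W^{2,p}$ estimates, $\tilde R(\cdot,z')$ is bounded in $C^{1,2/3}$ and is $\frac23$-H\"older continuous in $z'$ with values in $C^1$. This proves the statements on $R_j$.

The same argument works near any other boundary point and, with a single logarithm, in the interior. Since $|z-\bar z'|\ge|z-z'|$, the bounds on $G$ and $\nabla_xG$ follow. The mixed derivative is bounded by applying the gradient estimate for the Neumann problem, at scale $|x-x'|$, to $x'\mapsto\nabla_xG(x,x')$.

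For small real $s$, the function $R^s(z)=R_j(z+s,s)$ solves
$$\Delta_zR^s-\beta e^{2\sigma_j(z+s)}R^s=e^{2\sigma_j(z+s)}\Big(\frac1{|\Om|}-\frac\beta\pi\log|z|\Big)$$
in the half-disc of radius $r_0$, with $\partial_{z_2}R^s=0$ on the flat side. After even reflection this is a uniquely solvable Dirichlet problem in a disc. Its coefficient, right-hand side and boundary values depend smoothly on $s$ in $L^\infty$, $L^3$ and $W^{2,\infty}$, respectively. Hence $s\mapsto R^s$ is smooth with values in $W^{2,3}\subset C^1$, and $R_j(s,s)$ is smooth. The formula for $H$ follows from \eqref{phim}, and the one for $H'$ from the symmetry of $R_j$.
\end{proof}

\begin{proof}[\bf Proof (of Lemma \ref{Qlem}):]
(i) This is the estimate of Senba and Suzuki \cite{SS1}. Only nearby points $x,x'$ matter. In a boundary chart the extension $Y(\bar z)=\overline{Y(z)}$ is Lipschitz, because $Y$ is tangent, and
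$$K_Y=-\frac{(Y(z)-Y(z'))\cdot(z-z')}{2\pi|z-z'|^2}-\frac{(Y(z)-Y(\bar z'))\cdot(z-\bar z')}{2\pi|z-\bar z'|^2}+O(\|Y\|_{L^\infty}).$$
In the interior the second term is absent. The bounds follow.

(ii) Let $\chi$ be a Lipschitz function on $[0,\infty)$, with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\rho=\max\{r_Z(x),r_Z(x')\}$, the field $\chi(r_Z/\rho)Y$ agrees with $Y$ at $x$ and $x'$, and its $W^{1,\infty}$ norm is at most $Cg(\rho)$. Apply (i) to it and integrate.

(iii) Let $\|Y\|_{W^{1,\infty}}=1$, so that $|Y|\le Cr_Z$, and let $P_Z=\int r_Z\,d\mu$. For $\rho>0$ write $Y=Y_1+Y_2$ with $Y_1=\chi(r_Z/\rho)Y$. By the Cauchy--Schwarz inequality,
$$|Q(Y_1)|\le\Big(\D\int|Y_1|^2d\mu\Big)^{1/2}\le C(\D\rho P_Z)^{1/2}.$$
The field $Y_2$ is bounded in $W^{1,\infty}$ and vanishes where $r_Z\le\rho$. By (i), $|Q(Y_2)|\le C\mu(\{r_Z>\rho\})\le CP_Z/\rho$. It remains to optimize in $\rho$.
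\end{proof}

\section{Appendix B}

\begin{proof}[\bf Proof (of Proposition \ref{outer}):]
For $0<s\le r_0$ consider $\LL=e^{-V}\dv(e^V\nabla\,\cdot\,)$ on $N_s$, with Dirichlet conditions on the arcs $\{|z|=s\}$ and the Neumann condition on the rest of the boundary. Let $\gamma_s$ be the first eigenvalue of $-\LL$ and $\psi_s>0$ a corresponding eigenfunction. Then $\gamma_s\downarrow\gamma$ as $s\downarrow0$. Let $h_{j,s}$ solve $\LL h_{j,s}=0$ with the value $\delta_{jk}$ on the $k$-th arc. Then $0\le h_{j,s}\le1$ and $\sum_jh_{j,s}=1$.

In each chart we reflect evenly in $z_2$. The operator becomes $e^{-2\sigma_j}(\Delta_z+\nabla_zV\cdot\nabla_z)$ on an annulus. The factor $e^{-2\sigma_j}$ is Lipschitz and, by Lemma \ref{green}, $\nabla_zV+4z/|z|^2\in C^{0,2/3}$. Therefore the functions $b_\pm=|z|^4\pm|z|^{9/2}$ satisfy
$$e^{2\sigma_j}\LL b_\pm=\pm\frac94|z|^{5/2}+O(|z|^3).$$
Fix $r_1\le r_0$ so small that, for $0<|z|\le r_1$,
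$$b_->0,\qquad\LL b_-+\gamma_{r_0}b_-<0<\LL b_+.$$
For $s<r_1$ normalize $\psi_s$ by $\max_{N_{r_1}}\psi_s=1$. In the annulus $s<|z|<r_1$ around $q_k$, the quotients $\psi_s/b_-$ and $\pm(h_{j,s}-\delta_{jk})/b_-$ cannot have a positive interior maximum. Hence
$$\psi_s+|h_{j,s}-\delta_{jk}|\le Cb_-$$
there, uniformly in $s$.

By elliptic estimates, along a sequence $s\to0$ these functions converge in $C^2_{\rm loc}(\bOm\setminus\{q_1,\dots,q_m\})$. The limits $\psi,h_j\ge0$ satisfy the Neumann condition, the equations $\LL\psi=-\gamma\psi$ and $\LL h_j=0$, and the same bounds near each $q_k$. They are not identically zero. By the strong maximum principle and Hopf's lemma they are positive away from $q_1,\dots,q_m$. If $\gamma$ were zero, $\psi$ would attain its maximum away from these points and would be constant, contradicting $\psi\le Cb_-$. So $\gamma>0$.

Near $q_k$, let $\phi$ be $\psi$ or $h_j$ with $j\ne k$. For $c$ small, $\phi-cb_+$ is non-negative on $|z|=r_1$, tends to $0$ at the origin, and satisfies $\LL(\phi-cb_+)<0$. Thus $\phi\ge cb_+$. After normalizing $\int_\Om\psi\,dx=1$, we obtain $cr_q^4\le\psi\le Cr_q^4$ and $h_j\ge8c_0\psi$ for some $c_0>0$.

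Finally, rescale the annuli $\rho/2<|z|<2\rho$ to unit size. The coefficients of the rescaled equations are bounded in $C^{0,2/3}$, uniformly in $\rho$. The Schauder estimates, applied to $\psi$ and to $h_j-\delta_{jk}$, give the bounds on the first and second derivatives. In particular these functions belong to $C^2(\bOm)$.
\end{proof}

\end{document}
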